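\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,url}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the existence of a polyhedron\\
with no non-overlapping pseudo-edge unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, checkable by hand, of Tarasov's theorem that some
convex polyhedron has a partition into flat convex geodesic polygons all of
whose connected unfoldings overlap. Our partition is a triangulation by
shortest paths, and its $88$ vertices are exactly those of the polyhedron.
\end{abstract}

\section{Introduction}

Let $P$ be the surface of a convex polytope in $\mathbb R^3$, with its
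intrinsic metric. This metric shows where the vertices are: the total angle
at a vertex is less than $2\pi$. Locally it does not show the edges, since a
point inside an edge has a flat neighborhood.

D\"urer's problem, formulated by Shephard \cite{She}, asks whether $P$ can
always be cut along edges and laid out in the plane in one piece without
overlap. Tarasov \cite{Tar} studied an intrinsic version:

\begin{quote}\itshape
Suppose that $P$ is divided by geodesics into flat convex polygons. Can one
always unfold $P$ in one piece without overlap, cutting only along sides of
these polygons?
\end{quote}

He answered no. His example has $19008$ vertices. It is built from a gadget
with $442$ vertices and three spirals, whose properties were checked by a
program, and it relies on two existence theorems of Alexandrov. Barvinok and
Ghomi \cite{BG} corrected and simplified the argument. Their gadget is a double
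spiral with $84$ inner vertices, their polyhedron has $340$ vertices, and they
use Pogorelov's theorem on caps with prescribed curvature. This is the work
closest to ours. Erickson asked the same question for geodesic triangulations
(see \cite[Section 1]{Tar}), and our example covers that case too.

In November 2026 Barish \cite{Bar} disproved D\"urer's conjecture itself, with
a polyhedron on $276$ vertices and a proof in Lean~4. Demaine \cite{Dem} and
Shiota and Kamata \cite{SK} found smaller examples, down to $60$ vertices.
These results imply Tarasov's theorem and are stronger than ours. We know them
from the accounts in \cite{DO,KSU} and have not examined the repositories in
which they were released. Our aim is a short proof, not the fewest vertices.

The new ingredient is a parity argument that replaces the interlocking spirals.
We put a little curvature near each corner of an equilateral triangle. A cut
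that carries only the curvature of one corner is forced to run on to the next
corner. A cut that has collected the curvature of another corner is forbidden
to do so. Thus each corner sends a cut forward exactly when it receives none,
which is impossible on a cycle of length three. The only numerical check
concerns seven points with small integer coordinates. The other steps are also
shorter than in \cite{Tar,BG}. The overlap criterion follows from a telescoping
sum, and the polyhedron is a convex hull, so no theorem of Alexandrov or
Pogorelov is needed.

Several ideas are borrowed, although we prove them where we use them. The
overlap criterion is Tarasov's \cite{Tar,BG}; it is related to O'Rourke's radial
monotonicity \cite{OR}. Steering a cut by making the other edges point backwards
is the idea behind Tarasov's spirals. The argument with four caps on a
tetrahedron is due to Bern et al.\ \cite{Bern}, and \cite{BG} uses the same
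arrangement. The frame of our gadget is the standard non-regular triangulation
of two nested triangles \cite{DRS}. Odd cycles of conflicting choices are a
familiar obstruction elsewhere, for instance in routing \cite{GSW}.

\medskip\noindent
The proof has three parts:
\begin{enumerate}
\item A planar condition that every non-overlapping unfolding of an almost flat
cap must satisfy (Section 3).
\item A triangulated triangle in which no cut satisfies this condition
(Section 4).
\item A convex polyhedron made of four caps over this triangle (Section 5).
\end{enumerate}
Section 6 records a variant with only $16$ points of positive curvature.

\section{Definitions}

\begin{defn}
The \emph{curvature} $\kappa_v$ of an interior point $v$ of a polyhedral surface
is $2\pi$ minus the total angle at $v$. A \emph{convex geodesic partition} $L$
of $P$ is a decomposition into cells, each intrinsically isometric to a convex
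plane polygon, such that every vertex of $P$ is a vertex of $L$.
\end{defn}

\begin{defn}
An \emph{$L$-unfolding} is obtained by cutting $P$ along a spanning tree of the
edge graph of $L$ and developing the result in the plane. An unfolding
\emph{overlaps} if the images of two cells have a common interior point.
\end{defn}

This covers all connected unfoldings along edges of $L$. Indeed, a set of edges
that does not separate $P$ is a forest, and extending it to a spanning tree does
not move any cell of the unfolding.

\begin{defn}
A \emph{gadget} is a straight-line triangulation $L_T$ of an equilateral
triangle $T$ whose only boundary vertices are the three \emph{corners} of $T$.
The other vertices are called \emph{inner}. A nonempty set of inner vertices is
marked; these are the \emph{sources}.
\end{defn}

\begin{defn}
A \emph{cut} of a gadget assigns to each inner vertex $x$ a neighbor $x^+$, in
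such a way that the \emph{path} $x,x^+,x^{++},\dots$ of every inner vertex
reaches a corner, where it stops. We write $U(x)$ for the set of inner vertices
whose paths contain $x$ (so $x\in U(x)$), and $S(x)$ for the set of sources in
$U(x)$.
\end{defn}

\begin{defn}
A cut is \emph{admissible} if every inner vertex $x$ satisfies
\begin{equation}\label{adm}
\sum_{s\in S(x)}\ip{x^+-x}{s-x}\le 0 .
\end{equation}
\end{defn}

If $S(x)$ consists of one source $a\ne x$, condition \eqref{adm} says that the
angle $a\,x\,x^+$ is not acute. Equivalently,
\begin{equation}\label{one}
\ip{x^+-a}{x-a}\ge |x-a|^2 .
\end{equation}

\begin{defn}\label{caps}
A \emph{family of caps} over a gadget is a family of surfaces $H_\eps$, for
small $\eps>0$, glued from Euclidean triangles in the pattern of $L_T$, such
that as $\eps\to0$:
\begin{enumerate}
\item the length of each edge tends to its length in $L_T$;
\item all sources have the same curvature $\kappa=\kappa(\eps)>0$, and all other
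inner vertices have curvature $o(\kappa)$.
\end{enumerate}
By the first condition, $\kappa\to0$.
\end{defn}

\section{A criterion for overlap}

Fix a gadget, a cut, and a family of caps $H_\eps$. Identify the plane of $T$
with $\mathbb C$.

The edges $vv^+$ form a forest in which each tree contains exactly one corner.
Cutting $H_\eps$ along them therefore leaves a disk, which we develop in the
plane. Since the edge lengths converge, we can place this unfolding so that one
triangle converges to the corresponding triangle of $L_T$. Passing across uncut
edges, we see that all triangles then converge.

A directed edge $vv^+$ has two copies in the unfolding, one in the triangle on
its left and one in the triangle on its right. For
$y=v+\lambda(v^+-v)$ with $0<\lambda<1$, let $y_L$ and $y_R$ be the points with
the same parameter $\lambda$ on these copies.

\begin{lemma}\label{gap}
For a fixed point $y$ inside an edge $xx^+$,
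\[
y_R-y_L=i\kappa\sum_{s\in S(x)}(s-y)+o(\kappa).
\]
\end{lemma}

\begin{proof}
1. For an inner vertex $v$, let $e_v^L$ and $e_v^R$ be the vectors of the two
copies of $vv^+$. Both tend to $v^+-v$. Put $n=|U(v)|$ and
$\theta_v=\sum_{u\in U(v)}\kappa_u$.

Walk along the boundary of the disk, keeping the disk on the right: backwards
along the left copy of $vv^+$, around the subtree on $U(v)$, and forwards along
the right copy. For each $u\in U(v)$ this walk has one step $-e_u^L$ and one step
$e_u^R$, so it makes $2n-1$ turns. The interior angles at these turns make up the
total angles at the vertices of $U(v)$, so their sum is $2\pi n-\theta_v$. At an
interior angle $\varphi$ the walk turns counterclockwise by $\varphi-\pi$. Hence
it turns by $\pi-\theta_v$ in all, which means that
$e_v^R=\exp(-i\theta_v)\,e_v^L$. As $\theta_v=O(\kappa)$,
\[
e_v^R-e_v^L=-i\theta_v(v^+-v)+o(\kappa).
\]

2. Take the walk for $x$, and add its steps from $y_L$ to $y_R$:
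\[
y_R-y_L=-i\Big(\theta_x(y-x)+\sum_{v\in U(x)\setminus\{x\}}\theta_v(v^+-v)\Big)
+o(\kappa).
\]
For $u\in U(x)$, the coefficient of $\kappa_u$ in the bracket is the sum of the
steps of the path from $u$ to $y$, which is $y-u$. Only the sources contribute
more than $o(\kappa)$.
\end{proof}

\begin{thm}\label{crit}
If a cut is not admissible, then the corresponding unfolding of $H_\eps$
overlaps for all sufficiently small $\eps$.
\end{thm}

\begin{proof}
Suppose that \eqref{adm} fails at $x$, and put $e=x^+-x$. Fix $y$ inside $xx^+$
so close to $x$ that $f=\sum_{s\in S(x)}(s-y)$ still satisfies $\ip{e}{f}>0$.
Then $if$ points strictly to the left of $e$. By Lemma \ref{gap},
$y_R-y_L=\kappa\,(if+o(1))$. This vector tends to zero, and for small $\eps$ it
points strictly to the left of $e_x^L$.

The left triangle contains a half-disk centered at $y_L$, on the left of
$e_x^L$, whose radius does not depend on $\eps$. So $y_R$ is an interior point of
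the left triangle. It also belongs to the right triangle, and hence the
interiors of the two triangles meet.
\end{proof}

\section{The gadget}

\begin{thm}\label{gadget}
There is a gadget with $21$ inner vertices and no admissible cut. It is invariant
under rotation by $120^\circ$, which permutes its three sources cyclically.
\end{thm}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.72,baseline=0pt,>=stealth,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=12pt,font=\small}]
\node[v] (m) at (6,0) {$m$};
\node[v] (w) at (-3,3) {$w$};
\node[v] (z) at (-3,-3) {$z$};
\node[v] (a) at (1.6,0) {$a$};
\node[v] (p) at (-0.1,0) {$p$};
\node[v] (q) at (-0.2,1.45) {$q$};
\node[v] (r) at (0.5,-1.2) {$r$};
\draw (m)--(w) (w)--(z) (z)--(m) (a)--(m) (a)--(q) (a)--(p) (a)--(r)
      (q)--(w) (q)--(z) (p)--(z) (p)--(r) (r)--(z);
\draw[very thick,->] (p)--(q);
\draw[very thick,->] (q)--(m);
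\draw[very thick,->] (r)--(m);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.95,baseline=0pt,>=stealth,font=\small]
\foreach \k in {0,1,2}{
 \begin{scope}[rotate=120*\k]
  \filldraw[fill=black!12] (0:1)--(0:3)--(240:3)--cycle;
  \draw[very thick,->] (0:1)--(120:1);
  \draw (1,0)--(1.13,-0.48);
  \fill (1.13,-0.48) circle (1.6pt);
  \node at (1.5,-0.45) {$a_{\k}$};
  \node at (1.15,0.24) {$m_{\k}$};
  \node at (0:3.3) {$t_{\k}$};
 \end{scope}}
\end{tikzpicture}
\caption{Left: the graph of the funnel, not to scale. Right: the frame of the
gadget. Each shaded triangle $C_j$ contains a small funnel leading from $a_j$ to
$m_j$.}
\label{fig}
\end{figure}

\begin{proof}
1. \emph{The funnel.} Take the points
\begin{gather*}
m=(26,0),\quad w=(-4,5),\quad z=(-4,-3),\\
a=(0,0),\quad p=(-1,1),\quad q=(1,4),\quad r=(1,-2).
\end{gather*}
The nine triangles
\[
amq,\quad aqp,\quad apr,\quad arm,\quad qmw,\quad qwz,\quad qzp,\quad pzr,\quad rzm
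\]
fit together as in Fig.~\ref{fig}. Their doubled signed areas are
$104,5,1,52,5,40,1,17,15$. All are positive, so they triangulate the triangle
$mwz$. We call this triangulation the \emph{funnel}.

Suppose that a gadget contains a similar copy of the funnel, with $a$ a source,
and consider an admissible cut. If $x\in\{p,q,r\}$ and $S(x)=\{a\}$, then
\eqref{one} requires $\ip{x^+}{x}\ge|x|^2$. This leaves one choice for $x^+$:
\[
\begin{array}{c|c|l|c}
x & |x|^2 & \text{excluded neighbors $y$, with $\ip{y}{x}$} & x^+\\ \hline
p & 2  & a:\ 0,\qquad r:\ -3,\qquad z:\ 1 & q\\
q & 17 & a:\ 0,\qquad p:\ 3,\qquad z:\ -16,\qquad w:\ 16 & m\\
r & 5  & a:\ 0,\qquad p:\ -3,\qquad z:\ 2 & m
\end{array}
\]
The neighbors of $a$ are $p,q,r,m$. Therefore \emph{the path of $a$ reaches $m$,
provided that the path of no other source visits $p$, $q$ or $r$.}

\medskip
2. \emph{The whole gadget.} Let $m_0m_1m_2$ be an equilateral triangle with side
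$1$ and center at the origin. Put $t_j=3m_j$ and $T=t_0t_1t_2$, with indices
modulo $3$. Draw the sides of both triangles and the edges $m_jt_j$ and
$m_jt_{j-1}$. This triangulates $T$. Let $C_j$ be the triangle $m_jt_jt_{j-1}$.

The trapezoid $m_jt_jt_{j-1}m_{j-1}$ has angles of $150^\circ$ at $m_j$ and
$m_{j-1}$. Its diagonal $m_jt_{j-1}$ thus makes an angle less than $30^\circ$ with
$m_jm_{j-1}$. So the bisector of the trapezoid's angle at $m_j$ enters $C_j$, at
more than $45^\circ$ to both sides. In the funnel, $mw$ and $mz$ make angles less
than $45^\circ$ with $ma$. Hence we can place a small similar copy of the funnel
with $m$ at $m_j$, with $a$ at a point $a_j$ of this bisector, and with all points
other than $m_j$ in the interior of $C_j$. We take it so small that
$|a_j-m_j|<1/4$.

Do this in $C_0$, complete the triangulation of $C_0$ in any way without new
vertices, and copy the result to $C_1$ and $C_2$ by rotation. The sources are
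$a_0,a_1,a_2$. There are $3\cdot7=21$ inner vertices.

\medskip
3. \emph{Two rules.} Suppose that there is an admissible cut. Call $m_j$
\emph{shared} if $S(m_j)$ contains a source other than $a_j$. Paths stop at the
corners. So the path of such a source can reach $m_j$, or a vertex inside $C_j$,
only by using one of the steps $m_{j-1}\to m_j$ and $m_{j+1}\to m_j$.

\smallskip
(A) \emph{If $m_j$ is not shared, then $S(m_j)=\{a_j\}$ and $m_j^+=m_{j+1}$.}

Indeed, the path of no other source visits a vertex inside $C_j$, so the path of
$a_j$ reaches $m_j$ by step 1. Every edge at $m_j$ other than $m_jm_{j+1}$ lies in
the angle of $150^\circ$ bisected by $m_ja_j$. It makes an angle of at most
$75^\circ$ with $m_ja_j$, and so it is excluded by \eqref{adm}.

\smallskip
(B) \emph{If $m_j$ is shared, then $m_j^+$ is neither $m_{j+1}$ nor $m_{j-1}$.}

Indeed, let $e$ be one of the unit vectors $m_{j\pm1}-m_j$. For $k\neq j$ we have
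$\ip{e}{m_k-m_j}\ge1/2$, and so $\ip{e}{a_k-m_j}>1/4$. Also
$\ip{e}{a_j-m_j}>-1/4$. Thus the sum in \eqref{adm} would be positive.

\medskip
4. \emph{Parity.} By (A) and (B), a step $m_{j+1}\to m_j$ never occurs. The step
$m_{j-1}\to m_j$ occurs exactly when $m_{j-1}$ is not shared, and then it lies on
the path of $a_{j-1}$. Hence, for every $j$,
\[
m_j\text{ is shared}\iff m_{j-1}\text{ is not shared}.
\]
Applying this three times, we find that $m_0$ is shared if and only if it is not.
\end{proof}

\section{Proof of the main theorem}

Draw the gadget of Theorem \ref{gadget} on each face of a regular tetrahedron.
This gives a triangulation $L_0$ of its surface with $4+4\cdot21=88$ vertices.

We use two concave functions on $T$ that vanish at the corners. The first is
$g(x)=|t_0|^2-|x|^2$, which is strictly concave. The second is the function $h$
whose graph is the upper boundary of the convex hull of $T\times\{0\}$ and the
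three points $(a_j,1)$. For $\eps>0$ and $0\le\delta\le\eps$, move each inner
vertex $v$ along the outer normal of its face by the distance
\[
\eps h(v)+\delta g(v),
\]
and leave the four corners in place. Denote the new position of $v$ by $\hat v$.
Let $P_{\eps,\delta}$ be the boundary of the convex hull of the $88$ points
$\hat v$.

\begin{lemma}\label{lift}
For small $\eps$ and a suitable $\delta=\delta(\eps)>0$, the vertices of
$P=P_{\eps,\delta}$ are exactly the points $\hat v$, and $P$ has a triangulation
$L$ with these vertices, in the pattern of $L_0$, whose edges are shortest paths
and whose cells are Euclidean triangles. The part of $L$ corresponding to each
face of the tetrahedron is a family of caps over the gadget.
\end{lemma}

\begin{proof}
Steps 1--3 hold uniformly for $0\le\delta\le\eps$.

1. \emph{The surface.} Consider the $24$ points $\hat v$ belonging to one face.
The upper boundary of their convex hull is the graph of a concave piecewise
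linear function that vanishes on the sides of the face. Since $\eps h+\delta g$ is
concave, all $24$ points lie on this graph. If $\delta>0$, strict concavity makes
all of them vertices.

Each facet of the graph is spanned by three of the points $\hat v$ with
non-collinear base points. So its plane tends to the plane of the face as
$\eps\to0$. The other $64$ points tend to points strictly on the inner side of
that plane. Hence, for small $\eps$, every facet of the graph is a facet of $P$.
The four graphs form a closed surface, so they make up all of $P$. Their slopes
tend to zero.

2. \emph{The edges.} For each edge $uv$ of $L_0$ choose a shortest path on $P$
from $\hat u$ to $\hat v$. Its length is at least $|\hat u-\hat v|$, and at most
the length of the segment $uv$ lifted to the graph. So its length tends to
$|u-v|$, and the path converges to the segment $uv$ in $\mathbb R^3$. For small
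$\eps$ it follows that disjoint edges give disjoint paths, and that no path
contains any of the $88$ points other than its own ends.

Suppose that two of the paths start at $\hat u$ and meet again at a point $x$.
Then $x$ is a flat point interior to both, and their parts from $\hat u$ to $x$
have equal length. Following the first path up to $x$ and the second after $x$
again gives a shortest path, which must be straight at $x$. So the two paths
leave $x$ in the same direction and coincide until one of them ends. That end
then lies on the other path, which was excluded. Thus the paths embed the graph
of $L_0$ in $P$.

3. \emph{The cells.} The graph of a simplicial triangulation of the sphere is
$3$-connected. By Whitney's theorem, the same cycles bound faces in all
embeddings of such a graph in the sphere (see \cite[Chapter 4]{Die} for both
facts). So our paths divide $P$ in the pattern of $L_0$. Each cell is a disk
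bounded by three geodesics, with no vertex of $P$ inside. By the Gauss--Bonnet
formula its angles add up to $\pi$, and it develops onto a Euclidean triangle.
The first condition of Definition \ref{caps} was shown in step 2.

4. \emph{The curvatures.} By symmetry all sources have the same curvature
$\kappa$. If $\delta=0$, each of the four graphs is the graph of $\eps h$. Then
$\kappa>0$, and all other inner vertices have curvature zero.

The curvature at $\hat v$ is the area of the set of unit vectors $\nu$ for which
$\hat v$ maximizes $\ip{\nu}{\cdot}$ among the $88$ points. It is continuous in
$\delta$, because for almost every $\nu$ the maximizer is unique and survives
small perturbations. So we can choose $\delta(\eps)\in(0,\eps]$ for which every
inner vertex other than a source has curvature less than $\eps\kappa$. This is
the second condition of Definition \ref{caps}.
\end{proof}

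\begin{thm}\label{main}
There are a convex polyhedral surface $P$ and a convex geodesic partition $L$ of
$P$ such that every $L$-unfolding overlaps. Moreover, $L$ is a triangulation with
a $3$-connected graph, its edges are shortest paths, and its $88$ vertices are
exactly the vertices of $P$.
\end{thm}

\begin{proof}
1. Take $P$ and $L$ from Lemma \ref{lift}. The gadget has finitely many cuts, and
by Theorem \ref{gadget} none is admissible. By Theorem \ref{crit} we can fix
$\eps$ so small that every cut gives an overlapping unfolding of each of the four
caps.

2. Let $G$ be a spanning tree of the graph of $L$. For $k=1,\dots,4$, let $G_k$
consist of the edges of $G$ that lie in the $k$th cap but not on its boundary.
Suppose that each $G_k$ contains a path between two different corners; we may
assume that it has no other corner on it. These four paths meet only at their
ends. They form a subdivided multigraph with four vertices and four edges, which
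contains a cycle. This is impossible in a tree, so some $G_k$ joins no two
corners.

3. Every inner vertex of this cap is joined in $G$ to a corner, and up to the
first corner the joining path lies in $G_k$. So $G_k$ is a forest that covers the
inner vertices, and each of its trees contains exactly one corner. Directing its
edges towards the corners gives a cut of the gadget. The other interior edges of
the cap are not in $G$, so the unfolding of $P$ along $G$ contains the unfolding
of the cap along this cut. By step 1 it overlaps.
\end{proof}

\section{A counterexample with sixteen vertices}

Definition 1, like Tarasov's, allows $L$ to have vertices of zero curvature. If we
use this freedom, we may take $\delta=0$ and omit the continuity argument in step
4 of Lemma \ref{lift}. The proof that every $L$-unfolding overlaps is unchanged.
The polyhedron $P_{\eps,0}$ is the convex hull of a regular tetrahedron and four
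equilateral triangles, one slightly above each face. So Tarasov's theorem holds
for a polyhedron with $16$ vertices, the partition having $72$ further vertices at
flat points.

\end{document}
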